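# CONFORMAL INVARIANCE AND THE EXCEPTIONAL SYMMETRIES OF SUPER-BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

Abstract. We ask which maps between Euclidean spaces carry super-Brownian motion into super-Brownian motion, if mass may be reweighted and time is disregarded. Besides similarities and projections we find three: the inversion of $\mathbb R^6$, a radial projection from $\mathbb R^7$ to $\mathbb R^6$, and an inverted Hopf map from $\mathbb R^8$ to $\mathbb R^5$. We prove that this list is complete, even locally and among merely continuous maps, whenever the target has dimension at least five. The classification extends to $\beta$-branching, where an octonionic symmetry appears for $\beta=3/7$. In the second part, we show that the $(\alpha,d,\beta)$-superprocess is Möbius covariant if and only if $d=\alpha(1+2/\beta)$. It follows that the stable scaling limit of critical long-range percolation is Möbius covariant at the upper critical dimension and not above it.

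## 1. Introduction

Many superprocesses are best understood as transforms of other ones. The basic operation multiplies the mass by a weight function $h$. It is due to Schied [Sc99], who used it to extend Dynkin's $(\xi,\psi,K)$-superprocesses [Dy94] to infinite measures and singular catalysts, and to Engländer and Pinsky [EP99]. If $X$ is a super-Brownian motion with branching mechanism $z^{1+\beta}$ and $h$ is harmonic, then $hX$ is again a superprocess. Its particles follow the $h$-process of Brownian motion and branch at rate $h^\beta$. This operation has mostly served to construct new processes. Here we ask when it leads back to super-Brownian motion, after a change of space and time.

For the one-particle motion the corresponding question is classical. By Lévy's theorem, planar Brownian paths are conformally invariant. In general, the maps which preserve Brownian paths are the harmonic morphisms; see [BCD79], [Fu78], [BW03]. Such a map does not in general preserve super-Brownian motion, because the time change it requires also changes the branching rate. A weight function may compensate for this. We will show that a continuous map $f=(f_1,\dots,f_m)$ preserves the range of super-Brownian motion with weight $h$ if and only if

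$$\Delta h=0,\qquad \Delta(hf_i)=0,\qquad Df_i\cdot Df_j=h^\beta\delta_{ij}.\tag{1.1}$$

Our first aim is to solve this overdetermined system. For finite variance branching, $\beta=1$, it has three exceptional solutions, with the following consequences.

- In $\mathbb R^6$, the range of super-Brownian motion is conformally invariant.
- In $\mathbb R^7$, the set of directions in which the range is seen from the origin is conformally invariant on the sphere $S^6$.
- In $\mathbb R^8$, the quaternionic Hopf map followed by an inversion turns the range into that of five-dimensional super-Brownian motion.

The main result is that there is nothing else if the target dimension exceeds the critical dimension four of the range. Lower-dimensional targets are settled here only when source and target have equal dimension. In the second part of the paper we treat stable motions. Combined with a limit theorem of Hutchcroft [Hu25c], this gives Möbius covariance for a critical percolation model in each of the dimensions $1,\dots,5$.

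Parts of the underlying calculus are known. The conformal invariance of $\Delta u=u^{(d+2)/(d-2)}$ goes back to Loewner and Nirenberg [LN74], and the Kelvin transform of stable processes is studied in [BZ06]. For the exponent $(d+1)/(d-3)$, homogeneous solutions are known to satisfy the Yamabe equation on the sphere; cf. [BV91]. Hopf maps have been used to reduce semilinear equations to lower-dimensional equations with a variable coefficient [CFP13]. Our classification relies on O'Neill's equations for Riemannian submersions [ON66], as does much work on harmonic morphisms. We are not aware of earlier versions of the classification or of the probabilistic statements below.

The paper is arranged as follows. Section 2 contains the results and examples. In Section 3 we derive (1.1), and in Section 4 we prove the global identities in law. Section 5 collects the geometric facts needed for the classification, which is carried out in Section 6. Two lemmas on Hessians form an appendix.

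## 2. Statement of the main results

Let $0<\alpha\le2$ and $0<\beta\le1$, and let $\xi=(\xi_t,\Pi_x)$ be the process in $\mathbb R^d$ with generator $-(-\Delta)^{\alpha/2}$. The *$(\alpha,d,\beta)$-superprocess* $X=(X_t,P^d_\mu)$ is the $(\xi,\psi,K)$-superprocess with $\psi(z)=z^{1+\beta}$ and $K(ds)=ds$. For $\alpha=2$ we call it super-Brownian motion. Its occupation measure and its range are

$$Y=\int_0^\infty X_t\,dt,\qquad \mathcal R=\operatorname{supp}Y.$$

If $d>\alpha$, then $G$ denotes the potential operator of $\xi$, with kernel $c|x-y|^{\alpha-d}$. If $\alpha=2$ and $W$ is bounded and open, then $X_W$ is the exit measure from $W$, and $Y_W$ is the occupation measure of the particles before they leave $W$. The Green and Poisson operators of $W$ are $G_W$ and $H_W$. We write $f(k\nu)$ for the image of the measure $k(x)\nu(dx)$ under $f$.

We will use the following known facts; see [Is86], [Is88], [Dy91], [Dy02].

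**Theorem 2.1 (Dynkin, Iscoe):** *(i) Let $\alpha=2$, and let $\varphi,g\ge0$ be bounded Borel functions. Then $P_\mu[e^{-\langle\varphi,Y_W\rangle-\langle g,X_W\rangle}]=e^{-\langle v,\mu\rangle}$, where $v$ is the unique nonnegative solution of*

$$v+G_W(v^{1+\beta})=G_W\varphi+H_Wg.\tag{2.1}$$

*(ii) For Borel $\varphi\ge0$ we have $P_\mu[e^{-\langle\varphi,Y\rangle}]=e^{-\langle u_\varphi,\mu\rangle}$. If $d>\alpha$, then $P_\mu[\langle\varphi,Y\rangle]=\langle G\varphi,\mu\rangle$ and*

$$u_\varphi+G(u_\varphi^{1+\beta})=G\varphi.\tag{2.2}$$

*If $\alpha=2$, $d\ge1$, and $\varphi\in C_c^\infty$, then $u_\varphi$ is a $C^2$ solution of $\Delta u=u^{1+\beta}-\varphi$.*

*(iii) Let $\alpha=2$, and let $B$ be an open ball whose closure is disjoint from $\operatorname{supp}\mu$. Then $P_\mu[\mathcal R\cap B=\emptyset]=e^{-\langle u_B,\mu\rangle}$. The function $u_B$ is a strictly positive smooth solution of $\Delta u=u^{1+\beta}$ outside $\overline B$, and it vanishes at infinity.*

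Until further notice, $\alpha=2$. Let $U\subset\mathbb R^n$ be a domain, and let $f:U\to\mathbb R^m$ and $h:U\to(0,\infty)$ be continuous. Take an open set $W$ with compact closure in $U$ and a point $x\in W$. Sample $(Y_W,X_W)$ under $P^n_{\delta_x}$. Given this pair, let $Y'$ be the occupation measure of an $m$-dimensional super-Brownian motion started from $f(hX_W)$. We call $f$ a *symmetry with weight $h$* if, for all $W$ and $x$,

$$f(\operatorname{supp}Y_W)\cup\operatorname{supp}Y'\quad\text{is distributed as }\mathcal R\text{ under }P^m_{h(x)\delta_{f(x)}}.$$

This is the analogue of the definition in [BCD79], where the image of a stopped Brownian path is continued by an independent Brownian motion.

**Theorem 2.2:** *The following conditions are equivalent.*

*(a) $f$ is a symmetry with weight $h$.*

*(b) For all $W$ and $x$, the measure $f(h^{1+\beta}Y_W)+Y'$ is distributed as $Y$ under $P^m_{h(x)\delta_{f(x)}}$.*

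*(c) $f$ and $h$ are real analytic and satisfy (1.1).*

By the chain rule, (1.1) is equivalent to

$$\Delta(h\cdot u\circ f)=h^{1+\beta}\cdot(\Delta u)\circ f\qquad\text{for all }u\in C^2.\tag{2.3}$$

Hence symmetries can be composed. By (1.1), the weight is determined by the map. The maps $x\mapsto cOx+y$ with $c>0$ and $OO^{\mathsf T}=I$ are symmetries with constant weight, and we call them *trivial*. Each of the following *exceptional* symmetries is defined off a closed set $E$. We put

$$q=2/\beta,\qquad p=2q+2=2+4/\beta.$$

**Examples: (i) The inversion:** Suppose $p$ is an integer, and let $n=m=p$, $E=\{0\}$, and

$$f(x)=x/|x|^2,\qquad h(x)=|x|^{2-n}.$$

Then (1.1) holds, since $h$ and $x_i|x|^{-n}$ are harmonic and $h^\beta=|x|^{-4}$.

**(ii) The radial projection:** Suppose $p$ is an integer, and let $n=p+1$ and $m=p$. Write $x=(x_0,\bar x)$ and $w=|x|+x_0$. Let $E$ be the ray $\{w=0\}$ and

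$$f(x)=\bar x/w,\qquad h(x)=w^{-q}.$$

Thus $f(x)$ is the stereographic image of $x/|x|$. From $|Dw|^2=2w/|x|$ and $\Delta w=p/|x|$ we get

$$\Delta w^{-k}=k(2k+2-p)\,w^{-k-1}/|x|.$$

Taking $k=q$ and $k=q+1$ shows that $h$ and $hf_i=x_iw^{-q-1}$ are harmonic. Moreover, $Df_i\cdot Df_j=w^{-2}\delta_{ij}$.

**(iii) The inverted Hopf maps:** Let $\mathbb K$ be the quaternions or the octonions, of dimension $l=4$ or $l=8$. Let $\beta=3/(l-1)$, $n=2l$, $m=l+1$, and $E=\{0\}$. For $x=(x',x'')\in\mathbb K^2$ put

$$Q(x)=\big(|x'|^2-|x''|^2,\ 2x'x''\big),\qquad f(x)=\frac{Q(x)}{2|x|^4},\qquad h(x)=|x|^{2-n}.$$

The $Q_i$ are harmonic quadratic forms with $DQ_i\cdot DQ_j=4|x|^2\delta_{ij}$. Together with $x\cdot DQ_i=2Q_i$ this gives $Df_i\cdot Df_j=|x|^{-6}\delta_{ij}=h^\beta\delta_{ij}$. The function $hf_i$ is the Kelvin transform of $Q_i/2$ and hence harmonic. So we have a symmetry from $\mathbb R^8$ to $\mathbb R^5$ for $\beta=1$, and one from $\mathbb R^{16}$ to $\mathbb R^9$ for $\beta=3/7$.

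Here is our main result. For $\beta=1$ its hypothesis reads $m\ge5$.

**Theorem 2.3:** *Let $f$ be a symmetry from a domain in $\mathbb R^n$ to $\mathbb R^m$, and suppose $m\ge2+3/\beta$. Then either $f$ is trivial, or $f=S_2\circ F\circ S_1$, where $S_1$ and $S_2$ are trivial and $F$ is one of the exceptional symmetries (i), (ii), (iii).*

**Remark:** (i) If $n=m\ne p$, every symmetry is trivial, whatever the size of $m$; see the end of Section 5. Thus, for $\beta=1$, super-Brownian motion is conformally invariant in dimension six and in no other dimension. In particular, this fails in the plane.

(ii) For general $\beta$, some condition on $m$ is needed. The computation in Example (iii) also applies to $Q=(|x'|^2-|x''|^2,\,2x'\cdot x'')$ on $\mathbb R^5\times\mathbb R^5$. It gives a nontrivial symmetry with $m=2$ and $\beta=3/4$, a value for which none of the three examples exists. We do not know whether our list is complete for $\beta=1$, $m\le4$, and $n>m$.

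The exceptional symmetries also act globally, without stopping and restarting.

**Theorem 2.4:** *Let $f$ be an exceptional symmetry, and let $\mu$ be a finite measure with compact support in $\mathbb R^n\setminus E$. Then $f(h^{1+\beta}Y)$ under $P^n_\mu$ is distributed as $Y$ under $P^m_{f(h\mu)}$.*

By the branching property, this extends to countable sums of such measures $\mu$. The extension is natural, because the inversion does not preserve finiteness of the initial measure. What it preserves is the integral of $(1+|x|)^{2-n}$, so it acts on a weighted space of infinite measures like those of [Sc99]. Starting in the singular point even produces a stationary object.

**Corollary 2.5:** *In Examples (i) and (iii), the law of $f(h^{1+\beta}Y)$ under $P^n_{\delta_0}$ is invariant under all translations of $\mathbb R^m$.*

Now we admit all $\alpha\in(0,2]$ and assume $d>\alpha$. Under $P_{\delta_x}$, the finite random measure $Y$ is infinitely divisible. Its canonical measure $\mathbb N_x$ is the unique measure on the nonzero finite measures with

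$$\mathbb N_x\big[1-e^{-\langle\varphi,Y\rangle}\big]=u_\varphi(x).$$

A Möbius map $f$ is a composition of similarities and inversions, and $|f'|$ denotes its conformal factor. We call the superprocess *Möbius covariant* if the following holds for each such $f$. There are strictly positive continuous functions $h$ and $k$, defined where $f$ is finite, such that $f(kY)$ under $\mathbb N_x$ is distributed as $Y$ under $h(x)\mathbb N_{f(x)}$.

**Theorem 2.6:** *The $(\alpha,d,\beta)$-superprocess is Möbius covariant if and only if $d=\alpha(1+2/\beta)$. In this case one can take*

$$h=|f'|^{(d-\alpha)/2},\qquad k=|f'|^{(d+\alpha)/2}.$$

*Moreover, there is then a unique measure $\mathbb M$ on the nonzero finite measures such that*

$$\mathbb M\big[\langle b,Y\rangle F(Y)\big]=\int b(x)\,\mathbb N_x[F(Y)]\,dx\qquad\text{for all Borel }b,F\ge0,\tag{2.4}$$

*and $\mathbb M$ is invariant under $Y\mapsto f(kY)$ for every Möbius map $f$.*

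The existence of $\mathbb M$ is the familiar re-rooting invariance [DL09]. Thus $\mathbb M$ describes unrooted trees. For $\alpha=2$ and $\beta=1$ we obtain a Möbius invariant measure on Brownian trees in $\mathbb R^6$.

Finally, consider critical long-range percolation on $\mathbb Z^d$, where $x$ and $y$ are joined independently with probability $1-\exp(-c|x-y|^{-d-\alpha})$ and $c$ has its critical value. Let $\mathcal C$ be the cluster of the origin, and assume $\alpha<2$ and $d\ge3\alpha$. Hutchcroft proved that there are functions $\zeta$ and $\eta$ such that, as $r\to\infty$,

$$\frac1{\eta(r)}\,\mathbb P\Big[\frac1{\zeta(r)}\sum_{x\in\mathcal C}\delta_{x/r}\in\cdot\ \Big]\longrightarrow\mathbb N_0$$

weakly on each set $\{\langle1,Y\rangle\ge\varepsilon\}$, where $\mathbb N_0$ belongs to the $(\alpha,d,1)$-superprocess. See [Hu25a] for $d>3\alpha$ and [Hu25c] for $d=3\alpha$. Differences in the normalization of motion and branching can be absorbed into $\zeta$ and $\eta$. Theorem 2.6 therefore yields the following.

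**Corollary 2.7:** *This scaling limit is Möbius covariant if $d=3\alpha$, with $h=|f'|^{d/3}$ and $k=|f'|^{2d/3}$. It is not Möbius covariant if $d>3\alpha$.*

At the level of moments, the covariance for $d=3\alpha$ corresponds to the conformal covariance of cubic tree diagrams, which is well known in physics. For Möbius covariant estimates, up to constants, below the upper critical dimension, see [Hu25b].

## 3. Proof of Theorem 2.2

We first show that (c) implies (b). Let $0\le\varphi\in C_c^\infty(\mathbb R^m)$, and put $v=h\cdot u_\varphi\circ f$ and $\tilde\varphi=h^{1+\beta}\varphi\circ f$. By (2.3), $\Delta v=v^{1+\beta}-\tilde\varphi$ in $U$. Dynkin's formula shows that $v$ solves (2.1) with data $\tilde\varphi$ and $g=v$. Hence the Laplace functional of $f(h^{1+\beta}Y_W)+Y'$ at $\varphi$ equals

$$P^n_{\delta_x}\big[e^{-\langle\tilde\varphi,Y_W\rangle-\langle v,X_W\rangle}\big]=e^{-h(x)u_\varphi(f(x))}.$$

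This is (b). Taking supports, we see that (b) implies (a).

Now assume (a). Fix $x\in U$ and a ball $W\ni x$ with closure in $U$. Let $B\subset\mathbb R^m$ be an open ball whose closure misses $f(\overline W)$, and put $v=h\cdot u_B\circ f$. Computing the probability of missing $B$ in two ways gives

$$P^n_{\delta_y}\big[e^{-\langle v,X_W\rangle}\big]=e^{-v(y)},\qquad y\in W.$$

By (2.1) and interior regularity,

$$v\in C^2(W)\qquad\text{and}\qquad\Delta v=v^{1+\beta}.\tag{3.1}$$

For the ball of radius $1/2$ around the origin, write $u_B(z)=\Phi(|z|)$. The function $r^{m-1}\Phi'(r)$ is strictly increasing, and the positive function $\Phi$ vanishes at infinity. Thus $\Phi'<0$, and then the equation gives $\Phi''>0$.

Let $z=f(x)$. For a unit vector $\omega$ and large $\rho$, take the ball $B$ with center $z-\rho\omega$ and radius $\rho/2$. By scaling, at the point $z$,

$$u_B=\rho^{-q}\Phi,\qquad Du_B=\rho^{-q-1}\Phi'\omega,\qquad D^2u_B=\rho^{-q-2}\big((\Phi''-\Phi')\,\omega\otimes\omega+\Phi'I\big),\tag{3.2}$$

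where $\Phi$ and its derivatives are evaluated at $1$.

Let $\omega$ run through the $m+1$ vertices of a regular simplex, and call the corresponding balls $B_0,\dots,B_m$. By (3.2), the map $(\eta,y)\mapsto(\eta\,u_{B_j}(y))_{j}$ is a local diffeomorphism at $(h(x),z)$. Its composition with the continuous map $(h,f)$ is $C^2$ by (3.1). Therefore $h$ and $f$ are $C^2$ near $x$.

We may now apply the chain rule. At $x$ it gives

$$\Delta(h\cdot u\circ f)-h^{1+\beta}(\Delta u)\circ f=c\,u(z)+\sum_ib_i\,\partial_iu(z)+\sum_{i,j}a_{ij}\,\partial_{ij}u(z),$$

where

$$c=\Delta h,\qquad b_i=\Delta(hf_i)-f_i\Delta h,\qquad a_{ij}=h\,Df_i\cdot Df_j-h^{1+\beta}\delta_{ij}.$$

For $u=u_B$ the left-hand side vanishes by (3.1). Insert (3.2) and compare powers of $\rho$. We get $c=0$, $b=0$, and

$$(\Phi''-\Phi')\,a\omega\cdot\omega+\Phi'\operatorname{tr}a=0\qquad\text{for all unit vectors }\omega.$$

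Since $\Phi''-\Phi'>0$, it follows that $a=a_0I$. The last equation then reads $a_0\Phi^{1+\beta}=0$, so $a=0$. This proves (1.1). As $h$ and $hf_i$ are harmonic, $h$ and $f$ are analytic. □

## 4. Proof of the global results

**Lemma 4.1:** *Let $n,m>\alpha$, and let $E\subset\mathbb R^n$ be a closed null set. Suppose $f:\mathbb R^n\setminus E\to\mathbb R^m$ and $h>0$ satisfy*

$$G(h^{1+\beta}\varphi\circ f)=h\cdot(G\varphi)\circ f\quad\text{off }E,\qquad\text{for all Borel }\varphi\ge0.\tag{4.1}$$

*Then $u_{\tilde\varphi}=h\cdot u_\varphi\circ f$ off $E$, where $\tilde\varphi=h^{1+\beta}\varphi\circ f$.*

**Proof:** By monotone convergence we may assume that $\varphi$ is bounded with compact support. Then $G\tilde\varphi$ is finite off $E$. By (2.2) and (4.1), both $v_1=u_{\tilde\varphi}$ and $v_2=h\cdot u_\varphi\circ f$ solve $v+G(v^{1+\beta})=G\tilde\varphi$ off $E$.

Put $\rho=v_1^{1+\beta}-v_2^{1+\beta}$ off $E$ and $\rho=0$ on $E$. Then $v_1-v_2=G\rho^--G\rho^+$ off $E$. In particular, $G\rho^+\le G\rho^-$ on $\{\rho>0\}$. By the domination principle this inequality holds everywhere, and so $v_1\ge v_2$. The same argument gives $v_2\ge v_1$. □

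**Proof of Theorem 2.6:** For a Möbius map $f$, put $h_0=|f'|^{(d-\alpha)/2}$ and $k_0=|f'|^{(d+\alpha)/2}$. The identity $|f(x)-f(y)|^2=|f'(x)||f'(y)||x-y|^2$ and a change of variables give

$$G(k_0\,\varphi\circ f)=h_0\cdot(G\varphi)\circ f.\tag{4.2}$$

If $d=\alpha(1+2/\beta)$, then $k_0=h_0^{1+\beta}$, and covariance follows from Lemma 4.1.

Conversely, suppose covariance holds for the inversion $f$, with weights $h$ and $k$. First moments give $G(k\,\varphi\circ f)=h\cdot(G\varphi)\circ f$. Comparing kernels with (4.2), we see that $h=ch_0$ and $k=ck_0$ for a constant $c$.

Take a nonzero $\varphi\ge0$ in $C_c(\mathbb R^d\setminus\{0\})$. Then $u=u_\varphi$ is strictly positive, and $u_{k\varphi\circ f}=h\cdot u\circ f$. Applying (2.2) to both functions, and then (4.2), we obtain

$$G\big(h^{1+\beta}u^{1+\beta}\circ f\big)=h\cdot G(u^{1+\beta})\circ f=G\big(k\,u^{1+\beta}\circ f\big).$$

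These potentials are finite off the origin, so $h^{1+\beta}=k$. Hence $(1+\beta)(d-\alpha)=d+\alpha$, that is, $d=\alpha(1+2/\beta)$.

It remains to treat $\mathbb M$. Let $a,b,\varphi\ge0$ be bounded with compact support, and put

$$w_b(x)=\mathbb N_x\big[\langle b,Y\rangle e^{-\langle\varphi,Y\rangle}\big].$$

Differentiating (2.2) for $\varphi+\theta b$ at $\theta=0+$ gives $w_b+G(\chi w_b)=Gb$, where $\chi=(1+\beta)u_\varphi^\beta$. This is justified because the difference quotients of $u_{\varphi+\theta b}^{1+\beta}$ are bounded by $C(1+|x|)^{-d-\alpha}$. It follows that

$$\int a\,w_b=\int b\,Ga-\int\chi w_aw_b-\int\chi w_b\,G(\chi w_a),$$

which is symmetric in $a$ and $b$. By monotone class arguments,

$$\int a(x)\,\mathbb N_x[\langle b,Y\rangle F]\,dx=\int b(x)\,\mathbb N_x[\langle a,Y\rangle F]\,dx$$

for all Borel $a,b,F\ge0$. Thus $\mathbb M[F]=\int\mathbb N_x[F/\langle1,Y\rangle]\,dx$ satisfies (2.4), and taking $b=1$ shows uniqueness.

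Write $Y^f=f(k_0Y)$. Since $h_0k_0=|f'|^d$, covariance gives

$$\mathbb M\big[\langle b,Y^f\rangle F(Y^f)\big]=\int h_0(x)k_0(x)\,b(f(x))\,\mathbb N_{f(x)}[F]\,dx=\int b(y)\,\mathbb N_y[F]\,dy.$$

So the image of $\mathbb M$ also satisfies (2.4), and it equals $\mathbb M$. □

**Proof of Theorem 2.4:** By Lemma 4.1 it suffices to verify (4.1). For the inversion this is (4.2). In the other two cases we may assume $0\le\varphi\in C_c^\infty$, because for fixed $x$ both sides of (4.1) are measures in $\varphi$.

Put $v=h\cdot(G\varphi)\circ f$, so that $-\Delta v=\tilde\varphi$ off $E$ by (2.3). We have $G\varphi(y)\le C(1+|y|^2)^{(2-m)/2}$. In Example (ii), $1+|f|^2=2|x|/w$, and hence $v\le C|x|^{-q}$. In Example (iii), $h=(2|f|)^{m-2}$, and hence $v\le C\min(1,|x|^{2-n})$. In both cases

$$v\le C|x|^{-\epsilon}\qquad\text{for some }0<\epsilon<n-2.$$

Exhaust $\mathbb R^n\setminus E$ by relatively compact open sets $W_j$ with exit times $\tau_j$. Then $v=G_{W_j}\tilde\varphi+H_{W_j}v$. Since $E$ is polar, $\tau_j\uparrow\infty$, and so $G_{W_j}\tilde\varphi\uparrow G\tilde\varphi$. The variables $|\xi_{\tau_j}|^{-\epsilon}$ tend to zero almost surely. They are bounded in $L^{(n-2)/\epsilon}$, because $|x|^{2-n}$ is superharmonic. Therefore $H_{W_j}v\to0$, and (4.1) follows. □

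**Proof of Corollary 2.5:** In both examples, $h=c|f|^{m-2}$, and $f$ maps punctured neighborhoods of $0$ onto neighborhoods of infinity. Let $0\le\varphi\in C_c(\mathbb R^m)$. Then $\tilde\varphi$ and $G\tilde\varphi$ are bounded, so $u_{\tilde\varphi}$ is continuous by (2.2). Hence

$$u_{\tilde\varphi}(0)=c\lim_{|y|\to\infty}|y|^{m-2}u_\varphi(y).$$

The right-hand side does not change when $\varphi$ is translated. □

## 5. Preliminary remarks on the geometry of a symmetry

The rest of the paper contains no probability, and the letters $X$, $Y$, $P$, $\Pi$ will be used with new meanings. Fix a solution of (1.1) and write $h=e^{q\sigma}$. Let $g_0$ be the Euclidean metric and $g=e^{2\sigma}g_0$. In this section and the next, $D$, $\Delta$, the dot product, and $|\cdot|_0$ refer to $g_0$, while $\nabla$, $\langle\cdot,\cdot\rangle$, $|\cdot|$, and traces refer to $g$. Put

$$s=D^2\sigma-d\sigma\otimes d\sigma+\tfrac12|D\sigma|_0^2\,g_0,\qquad\gamma=\tfrac12|\nabla\sigma|^2.$$

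We identify symmetric forms with operators by means of $g$. The standard formulas for a conformal change give

$$\nabla^2\sigma=s-d\sigma\otimes d\sigma+\gamma g\tag{5.1}$$

and, for the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and arbitrary tangent vectors,

$$R(X,Y)Z=\langle X,Z\rangle sY+s(X,Z)Y-\langle Y,Z\rangle sX-s(Y,Z)X.\tag{5.2}$$

The first two equations of (1.1) say that $\Delta\sigma=-q|D\sigma|_0^2$ and $\Delta f_i=-2q\,D\sigma\cdot Df_i$. In terms of $g$ they become

$$\operatorname{tr}s=(n-p)\gamma,\qquad\operatorname{tr}\nabla^2f_i=(n-p)\langle\nabla\sigma,\nabla f_i\rangle.\tag{5.3}$$

The third equation says that the $\nabla f_i$ are orthonormal. They span the *horizontal* space $\mathcal H$, whose orthogonal complement is the *vertical* space $\mathcal V=\ker df$. We identify $X\in\mathbb R^m$ with the horizontal field $\nabla(X\cdot f)$. Below, $X,Y,Z$ are such *constant* fields, and $V$ is vertical. A superscript $v$ denotes the vertical part, and $s^v$ is the compression of $s$ to $\mathcal V$. We write $\nabla\sigma=\sigma_H+\sigma_V$ and regard $\sigma_H$ as an $\mathbb R^m$-valued function.

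The expression $\langle\nabla_XY,Z\rangle$ is symmetric in $X,Z$ and antisymmetric in $Y,Z$, so it vanishes. Thus $A_XY:=\nabla_XY$ is vertical. Since $X$ and $Y$ are gradients and $\langle X,Y\rangle$ is constant, $A_XY=-A_YX$ and

$$[X,Y]=2A_XY,\qquad\nabla_VX=T_XV-A_X^*V,\qquad\nabla_XV=\nabla^v_XV-A_X^*V.\tag{5.4}$$

Here $A_X^*:\mathcal V\to\mathcal H$ is the adjoint of $A_X$, and $T_X$ is a symmetric operator on $\mathcal V$ depending linearly on $X$. We also have

$$\operatorname{tr}T_X=(n-p)X\sigma,\qquad Z(Y\sigma)=\nabla^2\sigma(Z,Y)+\langle A_ZY,\sigma_V\rangle.\tag{5.5}$$

The next lemma is the form which O'Neill's equations [ON66] take in our situation.

**Lemma 5.1:** *(a) For orthonormal $X,Y$, we have $s(X,X)+s(Y,Y)=3|A_XY|^2$.*

*(b) For all $X,Y,Z$,*

$$\nabla^v_Z(A_XY)=T_XA_YZ+T_YA_ZX-T_ZA_XY+\langle Y,Z\rangle(sX)^v-\langle X,Z\rangle(sY)^v.$$

*(c) For unit $X$,*

$$\nabla_X^vT_X+T_X^2-A_XA_X^*=s(X,X)I+s^v.$$

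**Proof:** By (5.4),

$$R(X,Y)Z=\nabla_X(A_YZ)-\nabla_Y(A_XZ)-2\nabla_{A_XY}Z.$$

Thus $\langle R(X,Y)Y,X\rangle=-3|A_XY|^2$, and (a) follows from (5.2). Taking vertical parts instead gives

$$\nabla^v_X(A_YZ)+\nabla^v_Y(A_ZX)-2T_ZA_XY=\langle X,Z\rangle(sY)^v-\langle Y,Z\rangle(sX)^v.$$

Summing cyclically, we see that $\nabla_Z^v(A_XY)$ and $T_ZA_XY$ have the same cyclic sum. Subtracting the displayed equation from this identity yields (b).

Finally, $\nabla_XX=0$ and $[V,X]=T_XV-\nabla_X^vV$. Hence the vertical part of $R(V,X)X$ is

$$\big(-\nabla^v_XT_X-T_X^2+A_XA_X^*\big)V.$$

Comparison with (5.2) gives (c). □

The assumption on the target dimension enters through the following lemma.

**Lemma 5.2:** *Suppose $m\ge2+3/\beta$. At each point, $T_X=0$ whenever $X\sigma=0$, and one of the following holds.*

*(A) $s$ vanishes on $\mathcal H\times\mathcal H$.*

*(B) $m=2+3/\beta$ and $\sigma_H\ne0$. With $e=\sigma_H/|\sigma_H|$ and some $t>0$,*

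$$s(X,X)=t\big(|X|^2-2\langle X,e\rangle^2\big),\qquad\operatorname{tr}T_X^2=(n-p)(X\sigma)^2-\tfrac43(m-2)\,t\,\langle X,e\rangle^2.\tag{5.6}$$

**Proof:** Let $s_1\le\dots\le s_m$ be the eigenvalues of $s$ on $\mathcal H$, and let $\Sigma$ be their sum. For a unit vector $X$ we have

- $3\operatorname{tr}A_XA_X^*=(m-2)s(X,X)+\Sigma$, by Lemma 5.1 (a);
- $\operatorname{tr}s^v=(n-p)\gamma-\Sigma$, by (5.3);
- $X(\operatorname{tr}T_X)=(n-p)\big(s(X,X)-(X\sigma)^2+\gamma\big)$, by (5.1) and (5.5).

The trace of Lemma 5.1 (c) therefore reads

$$\operatorname{tr}T_X^2-(n-p)(X\sigma)^2=\tfrac23\big(\kappa\,s(X,X)-\Sigma\big),\qquad\kappa:=3q+2-m.\tag{5.7}$$

Our hypothesis says that $\kappa\le m-2$. By Lemma 5.1 (a), $s_1+s_2\ge0$. Hence $s_2\ge0$ and $\Sigma\ge(m-2)s_2$. By (5.7), every unit vector $X\perp\sigma_H$ satisfies $\kappa\,s(X,X)\ge\Sigma$.

If $\kappa\le0$, choose such an $X$ in the span of the second and third eigenvectors. This gives $\Sigma\le0$. If $\kappa>0$, choose it in the span of the first two. This gives

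$$\kappa s_2\ge\Sigma\ge(m-2)s_2.$$

So either $\Sigma=0$, or $\kappa=m-2$ and $\Sigma=(m-2)s_2>0$.

In the first case all $s_i$ vanish, and (5.7) gives $T_X=0$ for $X\perp\sigma_H$. In the second case $-s_1=s_2=\dots=s_m=:t$, and (5.6) holds with the first eigenvector in place of $e$. Since $\operatorname{tr}T_X^2\ge0$, every $X\perp\sigma_H$ is orthogonal to this eigenvector and has $T_X=0$. Thus $\sigma_H$ is a nonzero multiple of the eigenvector. □

We will use twice that a harmonic function $u$ with constant $|Du|_0$ is affine, because $\Delta|Du|_0^2=2|D^2u|_0^2$. In particular, $f$ is trivial if $\sigma$ is constant. If $n=m\ne p$, then $\mathcal V=0$, and (5.5) shows that $\sigma$ is constant. This proves part (i) of the remark after Theorem 2.3.

## 6. The classification proof

In this section we prove Theorem 2.3. It suffices to obtain the representation $f=S_2\circ F\circ S_1$ on some ball. Indeed, $U\setminus S_1^{-1}(E)$ is connected, so the representation extends to this set by analyticity. The weight of $F$ blows up at $E$, so $U$ cannot meet $S_1^{-1}(E)$. We will therefore shrink the domain freely.

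Suppose first that $\sigma_H\equiv0$. Then we are in case (A), and $0=X(X\sigma)=\gamma$ for unit $X$. So $\sigma$ is constant and $f$ is trivial.

Otherwise there is a ball on which $b:=|\sigma_H|>0$ and on which one case of Lemma 5.2 holds throughout. Put $e=\sigma_H/b$, and put $t=0$ in case (A). Then

$$T_X=(X\sigma)\,T,\qquad\operatorname{tr}T=n-p,$$

for a field $T$ of symmetric operators on $\mathcal V$. By Lemma 5.1 (a),

$$A_e=0,\qquad|A_XY|^2=\tfrac23t\quad\text{for orthonormal }X,Y\perp e.\tag{6.1}$$

At a given point, apply Lemma 5.1 (c) to a unit vector $X\perp e$, using $X(X\sigma)=t+\gamma$. This gives

$$s^v=(t+\gamma)T-tI-A_XA_X^*.\tag{6.2}$$

Next apply it to the constant vector which equals $e$ at that point, and eliminate $s^v$ by (6.2). We get

$$b\,\nabla^v_eT=b^2(T-T^2)+2t(T-I)-A_XA_X^*.\tag{6.3}$$

**Lemma 6.1:** *In case (A), $f=S_2\circ F\circ S_1$ with $F$ from Example (i) or (ii).*

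**Proof:** Here $t=0$ and $A=0$. By (6.3),

$$e(\operatorname{tr}T^j)=jb\,\big(\operatorname{tr}T^j-\operatorname{tr}T^{j+1}\big).$$

Since $\operatorname{tr}T=n-p$ is constant, induction gives $\operatorname{tr}T^j=n-p$ for all $j\ge1$. Thus $\operatorname{tr}(T-T^2)^2=0$, and $T$ is an orthogonal projection of rank $n-p$. In particular, $p$ is an integer.

Lemma 5.1 (b) with $Y=Z\perp X$ shows that $(sX)^v=0$. Together with (6.2) this yields $s=\gamma M$, where $M$ is $T$ extended by zero on $\mathcal H$. For $w=e^{-\sigma}$, the definition of $s$ now gives the Euclidean equation

$$D^2w=\frac{|Dw|_0^2}{2w}\,(I-M).$$

We apply Lemma 7.2. After an isometry of the source and a dilation of the target, either

$$w=x_1^2+\dots+x_p^2\qquad\text{or}\qquad w=(x_0^2+\dots+x_p^2)^{1/2}+x_0.$$

Let $\tilde F$ be the projection onto the coordinates which occur here, followed by Example (i) or (ii), respectively. Then $\tilde F$ is a symmetry with the same weight $h$ as $f$. Moreover,

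$$\ker d\tilde F=\ker D^2w=\operatorname{im}M\subset\ker df.$$

So locally $f=\phi\circ\tilde F$ for a smooth map $\phi$. Since the weights agree, $D\phi_i\cdot D\phi_j=\delta_{ij}$. By (2.3) for $\tilde F$, the equation $\Delta(hf_i)=0$ gives $\Delta\phi_i=0$. Hence $\phi$ is affine, and so it is a trivial symmetry. □

From now on we are in case (B), so that $t>0$ and $p=2+\frac43(m-2)$. By (6.2), $A_XA_X^*$ is the same for all unit vectors $X\perp e$. By (6.1) it equals $\frac23tP$, where $P$ is the orthogonal projection onto an $(m-2)$-dimensional space $\mathcal V_0\subset\mathcal V$ which contains every $A_XY$. Let $\mathcal V_1$ be the orthogonal complement of $\mathcal V_0$ in $\mathcal V$.

**Lemma 6.2:** *In case (B), $\sigma_V=0$. The operator $s/b^2$ equals $-\frac16$ on $e$, $\frac16$ on $(\mathcal H\cap e^\perp)\oplus\mathcal V_0$, and $\frac12$ on $\mathcal V_1$.*

**Proof:** We first differentiate the identity $A_X\sigma_H=0$. By (5.1) and (5.5),

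$$Z\sigma_H=(t+\gamma)Z+A_Z^*\sigma_V\quad\text{for }Z\perp e,\qquad e\sigma_H=(\gamma-t-b^2)\,e.\tag{6.4}$$

Differentiating along $e$ and using Lemma 5.1 (b) with $Y=be$, we find $(sX)^v=0$ for $X\perp e$. Differentiating along $Z\perp e$, we find

$$b^2\,TA_XZ+b\langle X,Z\rangle(se)^v=(t+\gamma)A_XZ+A_XA_Z^*\sigma_V,\qquad X,Z\perp e.\tag{6.5}$$

Let $X$ be a unit vector, let $Z,Z'$ be orthogonal to $X$ and $e$, and take the inner product of (6.5) with $A_XZ'$. The last term gives $\frac23t\langle\sigma_V,A_ZZ'\rangle$, which is antisymmetric in $Z,Z'$. All other terms are symmetric, so this term vanishes. Since $m\ge5$, a suitable $X$ exists for any pair $Z,Z'\perp e$. Therefore $A_Z^*\sigma_V=0$ for all $Z$.

Now (6.5) shows that $(se)^v=0$, so $s$ preserves $\mathcal H$ and $\mathcal V$. It also shows that

$$T=\theta I\ \text{ on }\mathcal V_0,\qquad\text{where }\theta:=(t+\gamma)/b^2.$$

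Next we compute the derivative of $\theta$ along $e$ in two ways. Write $\tau=t/b^2$, and let a prime denote the derivation $b^{-1}e$. By (6.4), the $\mathbb R^m$-valued function $e$ is constant along its integral curves, and

$$b'=b(\theta-2\tau-1).$$

Constant vectors $X,Y\perp e$ thus remain orthogonal to $e$ along such a curve, and Lemma 5.1 (b) gives

$$\nabla_e^v(A_XY)=-b\theta\,A_XY.\tag{6.6}$$

Hence $t'=-2\theta t$ by (6.1). By (5.1), $e\gamma=\nabla^2\sigma(e,\nabla\sigma)=-b(t+\gamma)$, that is, $\gamma'=-b^2\theta$. Differentiating $b^2\theta=t+\gamma$ therefore yields

$$\theta'=\theta(1+2\tau-2\theta).$$

On the other hand, $TA_XY=\theta A_XY$ and (6.6) imply $(\nabla_e^vT)A_XY=(e\theta)A_XY$. So (6.3) yields

$$\theta'=\theta-\theta^2+2\tau(\theta-1)-\tfrac23\tau.$$

Comparing the two expressions, we obtain $\tau=\frac38\theta^2$.

By (5.6), $\operatorname{tr}T^2=n-p-\frac43(m-2)\tau$. Since $p-m=\frac13(m-2)$, it follows that

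$$\operatorname{tr}(I-T)^2=(m-2)\big(\tfrac13-\tfrac12\theta^2\big).$$

The space $\mathcal V_0$ contributes $(m-2)(1-\theta)^2$ to this trace. What remains is

$$\operatorname{tr}\big((I-T)^2|_{\mathcal V_1}\big)=-\tfrac32(m-2)\big(\theta-\tfrac23\big)^2.$$

The left-hand side is nonnegative. Thus $\theta=\frac23$, $\tau=\frac16$, and $T=I$ on $\mathcal V_1$. Consequently $\gamma=b^2(\theta-\tau)=b^2/2$, which means $\sigma_V=0$. The values of $s$ can now be read off from (5.6) and (6.2). □

**Lemma 6.3:** *In case (B), $f=S_2\circ F\circ S_1$ with $F$ from Example (iii).*

**Proof:** Let $w=e^{-2\sigma/3}$, and let $N$ be the orthogonal projection onto $\mathcal H\oplus\mathcal V_0$, which has rank $2m-2$. By Lemma 6.2 and the definition of $s$, the Euclidean Hessian $D^2\sigma$ has the eigenvalues $\frac13|D\sigma|_0^2$, $-\frac13|D\sigma|_0^2$, and $0$ on the three spaces listed there. Hence

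$$D^2w=\frac{|Dw|_0^2}{2w}\,N,\qquad NDw=Dw.$$

By Lemma 7.2, $N$ is constant and, after a translation, $w=c|Nx|_0^2$. As $\ker N\subset\ker df$, the map $f$ factors through $N$. So we may assume that $n=2m-2$ and, after a dilation of the target, that $e^\sigma=r^{-3}$, where $r=|x|_0$. Then $b^2=9r^4$.

Since $\sigma_V=0$, we can write $r^{-4}=e^{4\sigma/3}=\Psi\circ f$ locally. By (5.1), (5.5), and Lemma 6.2,

$$X\big(Ye^{4\sigma/3}\big)=\tfrac89b^2r^{-4}\langle X,Y\rangle=8\langle X,Y\rangle,\qquad\big|\nabla e^{4\sigma/3}\big|^2=16r^{-4}.$$

Thus $D^2\Psi=8I$ and $|D\Psi|_0^2=16\Psi$. After a translation of the target, $\Psi(y)=4|y|_0^2$. This gives

$$|f|_0=\tfrac12r^{-2},\qquad h=(2|f|_0)^{m-2}.$$

Put $Q=f/(2|f|_0^2)=2r^4f$. Applying (2.3) to the harmonic functions $y_i|y|_0^{-m}$ shows that the $Q_i$ are harmonic. Since the inversion is conformal,

$$DQ_i\cdot DQ_j=4r^2\delta_{ij},\qquad|Q|_0^2=r^4.\tag{6.7}$$

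Hence $4|D^3Q_i|_0^2=\Delta^2|DQ_i|_0^2=0$, and $Q$ is a polynomial of degree at most two. By (6.7), $Q$ and $DQ$ vanish at the origin. So $Q_i(x)=C_ix\cdot x$, with symmetric matrices satisfying

$$C_iC_j+C_jC_i=2\delta_{ij}I.$$

The matrices $C_2,\dots,C_m$ interchange the two eigenspaces of $C_1$, which therefore both have dimension $m-1$. In the corresponding coordinates,

$$Q(x',x'')=\big(|x'|_0^2-|x''|_0^2,\ 2B(x',x'')\big),$$

where $B:\mathbb R^{m-1}\times\mathbb R^{m-1}\to\mathbb R^{m-1}$ is bilinear. By (6.7), $|B(x',x'')|_0=|x'|_0|x''|_0$.

Hurwitz's theorem (see [CS03]) states that such a map is the multiplication of the real numbers, complex numbers, quaternions, or octonions, up to orthogonal changes of coordinates in the three spaces. Since $m\ge5$, only the last two can occur. Finally, $f=Q/(2r^4)$ and $\beta=3/(m-2)$, as in Example (iii). □

Lemmas 6.1 and 6.3 complete the proof of Theorem 2.3. □

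## 7. Appendix: Hessians which are multiples of a projection

In this section all notation is Euclidean, and all functions are smooth on a ball. We use repeatedly the following fact about a field $N$ of orthogonal projections. By differentiating $N^2=N$, each derivative of $N$ maps $\operatorname{im}N$ into $\ker N$ and $\ker N$ into $\operatorname{im}N$.

**Lemma 7.1:** *If $D^2\phi$ is at each point an orthogonal projection, then it is constant.*

**Proof:** By the preceding remark, the symmetric form $D^3\phi$ vanishes whenever two of its arguments lie in the same eigenspace of $D^2\phi$. Among any three eigenvectors, two do. □

**Lemma 7.2:** *Suppose $w>0$, $Dw\ne0$, and $D^2w=\mu N$, where $\mu=|Dw|^2/(2w)$ and $N$ is a field of orthogonal projections of rank $k$. Then, on a smaller ball and after an isometry, there is a constant $c>0$ such that either*

$$w=c(x_1^2+\dots+x_k^2)\qquad\text{or}\qquad w=c\big((x_0^2+\dots+x_k^2)^{1/2}+x_0\big).$$

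*If $NDw\equiv Dw$, the first alternative holds.*

**Proof:** Let $M=I-N$. Differentiating the definition of $\mu$ gives

$$\eta:=D\log\mu=-MDw/w.$$

Suppose first that $\eta\equiv0$. Then $\mu$ is constant, and so is $N$ by Lemma 7.1. Since $MDw=0$ and $|Dw|^2=2\mu w$, we get $w=\frac\mu2|Nx|^2$ after a translation.

Otherwise we may assume that $\eta$ has no zeros. Let $Z,Z'\in\operatorname{im}N$ and $W,W'\in\ker N$. We use the symmetry of $D^3w=D(\mu N)$. Since $D^3w(\cdot,W,W')=0$, we have $D_WN=0$. Evaluating $D^3w(W,Z,Z')$ in two ways gives $(D_ZN)W=(\eta\cdot W)Z$.

The first of these identities and the formula for $\eta$ give $D_W\eta=(\eta\cdot W)\eta$. The second identity and $N\eta=0$ give $ND_Z\eta=-|\eta|^2Z$. As $D\eta$ is symmetric,

$$D\eta=\eta\otimes\eta-|\eta|^2N.$$

For $r=1/|\eta|$ it follows that

$$D(r^2/2)=-r^2\eta,\qquad D^2(r^2/2)=N+r^2\,\eta\otimes\eta=:\Pi.$$

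Here $\Pi$ is an orthogonal projection of rank $k+1$, and it is constant by Lemma 7.1. After a translation, $-r^2\eta=\Pi x$, and so $r=|\Pi x|$.

Thus $\eta=-D\log r$ and $\mu=c/r$ for a constant $c>0$. Hence $D^2w=cD^2r$, and $w=cr+v\cdot x+c_0$. The equation $|Dw|^2=2\mu w$ now becomes

$$(|v|^2-c^2)\,r=2c\,\big(v\cdot(I-\Pi)x+c_0\big).$$

This forces $|v|=c$, $\Pi v=v$, and $c_0=0$, which is the second alternative. □
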